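\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SN}{{\mathbb S}^{n-1}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Morse index and symmetry of entire solutions to $(-\Delta)^m u=e^u$]{Sharp growth of the Morse index and radial symmetry for entire solutions to $(-\Delta)^m u=e^u$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the least unstable entire solutions of the Gelfand equation and of its polyharmonic versions. For $3\le n\le 9$, the Morse index in $B_R$ of any entire solution of $-\Delta u=e^u$, divided by $\log R$, has upper limit at least $\sqrt{(n-2)(10-n)}/(2\pi)$. Equality holds if and only if the solution is radial. We prove the corresponding theorem for subquadratic solutions of $(-\Delta)^mu=e^u$. It covers all dimensions with an unstable singular solution when $m\le3$, and the dimensions $2m<n\le 2m+4$ for every $m$. We also show that the index is $O(\log R)$ exactly when $|x|^{2m}e^u$ is bounded. In this case the solution has a unique smooth tangent cone at infinity, and it is radial if $n=2m+1$.
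\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Morse index and the symmetry of entire classical solutions of
\begin{equation}\label{eq}
(-\Delta)^m u=e^u\qquad\text{in }\R^n,\qquad n>2m .
\end{equation}
For $m=1$ this is the Gelfand equation \cite{Gelfand,jl}. The question of describing the solutions of its higher order versions goes back to P.L. Lions \cite[Section 4.2 (c)]{li}. For general $m$, Farina and Ferrero \cite{ff} studied the radial solutions and their stability. Here no symmetry is assumed.

In the conformal dimension $n=2m$, the solutions with $e^u\in L^1$ and $u=o(|x|^2)$ are radial and explicit, see \cite{Lin,wx,martinazzi}. Just above that dimension, stability has led to nonexistence theorems. For $m=1$ and $3\le n\le9$, no solution is stable by Farina \cite{farina}, and no solution has finite Morse index by Dancer and Farina \cite{df}. For $m=2$ and $5\le n\le12$, Dupaigne, Ghergu, Goubet and Warnault \cite{dggw} proved the same when the spherical means of $\Delta u$ vanish at infinity. Fractional orders are treated in \cite{hy,fwy}. Some condition at infinity is needed for $m\ge2$, since stable solutions then exist for all $n>2m$, see \cite{bffg,dggw,huangye}.

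These theorems assign the same infinite index to all the solutions they consider. They do not distinguish the radial solutions from the many others, such as those which depend on fewer variables. We show that the \emph{growth} of the index does. For $m=1$ and $3\le n\le 9$, every entire solution satisfies
\begin{equation}\label{m=1}
\limsup_{R\to+\infty}\frac{\ind(u;B_R)}{\log R}\ \ge\ \frac{\sqrt{(n-2)(10-n)}}{2\pi},
\end{equation}
and equality characterizes the radial solutions. No condition at infinity is imposed. This is the case $m=1$ of Theorem \ref{t:main}. In dimension $n=2m+1$, for every $m$, any logarithmic bound on the index forces a subquadratic solution to be radial, see Theorem \ref{t:odd}. Both results rest on Theorem \ref{t:cone}, which describes the behavior at infinity of solutions with logarithmic index. It may be compared with the equivalence between finite index and finite total curvature for minimal surfaces \cite{fc}. To our knowledge, these characterizations by the index are new even for $m=1$.

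The closest earlier results on asymptotics and symmetry start from pointwise information. Bidaut-V\'eron and V\'eron \cite{bvv} found the asymptotic behavior for $m=1$ and $n=3$ when $|x|^2e^u$ is bounded. Radial symmetry under a prescribed asymptotic behavior was proved in \cite{hk} for $m=1$, in \cite{ghz} for $m=2$, and earlier in \cite{zou} for the Lane--Emden equation.

A bound on the index gives such information only on some annuli. We find these annuli by counting unstable dyadic cubes. To pass to all annuli we use a monotonicity formula, a regularity lemma and the \L ojasiewicz--Simon method \cite{simon}. Monotonicity formulas for fourth order problems were found in \cite{ddww,fwy}. Ours follows from a bound on the argument of the symbol of $(-\Delta)^m$ in cylindrical coordinates. For $m=1$, a regularity theorem for stationary weak solutions was recently proved in \cite{fwww}; we only need a simpler statement for smooth solutions. Finally, conservation of momentum removes the slowly decaying nonradial modes, and we conclude by moving planes \cite{gnn,clo}. For $m\ge4$ we do not reach all the dimensions in which the singular solution is unstable, see Problem \ref{prob}.

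Sections \ref{s:index} and \ref{s:asympt} contain the statements. Section \ref{s:mono} is devoted to the monotonicity formula and Section \ref{s:est} to the estimates which follow from a bound on the index. The theorems are proved in Sections \ref{s:proof1} and \ref{s:proof2}. Two standard tools are collected in the appendix.

\section{Morse index and radial symmetry of entire solutions of \eqref{eq}}\label{s:index}

\begin{definition}
Let $u$ solve \eqref{eq} and let $\Omega\subset\R^n$ be open. We denote by $\ind(u;\Omega)$ the supremum of the dimensions of the subspaces of $C_c^\infty(\Omega)$ on which
$$
Q_u(\varphi):=\int_{\R^n}|\nabla^m\varphi|^2dx-\int_{\R^n}e^u\varphi^2dx
$$
is negative definite. We call $u$ stable in $\Omega$ if $\ind(u;\Omega)=0$, and we put
$$
\iota(u):=\limsup_{R\to+\infty}\frac{\ind(u;B_R)}{\log R}\in[0,+\infty].
$$
\end{definition}

Here $\nabla^m$ is the tensor of all derivatives of order $m$, so that $\int|\nabla^m\varphi|^2=\int\varphi(-\Delta)^m\varphi$. The index is finite on bounded sets, monotone in $\Omega$, and superadditive on disjoint sets. The number $\iota(u)$ is invariant under translations and under the scaling $u\mapsto u(\rho\,\cdot)+2m\log\rho$.

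Throughout the paper we write
$$
d:=n-2m,\qquad \lambda_S:=\prod_{j=0}^{m-1}(2j+2)(d+2j),\qquad H:=\prod_{j=0}^{m-1}\Big(\frac d2+2j\Big)^2 .
$$
The function $U_S(x):=-2m\log|x|+\log\lambda_S$ is the singular solution of \eqref{eq}, and $H$ is the Hardy--Rellich constant. We assume that
\begin{equation}\label{dim}
\begin{gathered}
m=1,\ 3\le n\le 9,\quad\text{or}\quad m=2,\ 5\le n\le12,\quad\text{or}\quad m=3,\ 7\le n\le14,\\
\text{or}\quad m\ge4,\ 2m+1\le n\le 2m+4 .
\end{gathered}
\end{equation}
Then $H<\lambda_S$ by Lemma \ref{l:symbol}, that is, $U_S$ is unstable. For $m\le3$ these are all the dimensions with this property. Let $\omega$ be the positive solution of
$$
\prod_{j=0}^{m-1}\Big[\Big(\frac d2+2j\Big)^2+\omega^2\Big]=\lambda_S .
$$
For $m=1$ we have $2\omega=\sqrt{(n-2)(10-n)}$. Our only assumption at infinity is that
\begin{equation}\label{growth}
\text{either } m=1,\qquad\text{or}\quad u(x)=o(|x|^2)\ \text{ as }|x|\to+\infty .
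\end{equation}
By radial we mean radially symmetric with respect to some point. Radial solutions satisfying \eqref{growth} exist, see Lemma \ref{l:radial}.

\begin{theorem}\label{t:main}
Assume \eqref{dim}. There exists $\eps_0=\eps_0(m,n)>0$ such that, for any solution $u$ of \eqref{eq} satisfying \eqref{growth}:
\begin{itemize}
\item[(i)] if $u$ is radial, then $\ind(u;B_R)\sim\frac\omega\pi\log R$ as $R\to+\infty$;
\item[(ii)] if $u$ is not radial, then $\iota(u)\ge\frac\omega\pi+\eps_0$.
\end{itemize}
In particular $\iota(u)\ge\omega/\pi$, with equality if and only if $u$ is radial.
\end{theorem}

In the first supercritical dimension no other finite value occurs.

\begin{theorem}\label{t:odd}
Let $m\ge1$, $n=2m+1$, and let $u$ be a solution of \eqref{eq} satisfying \eqref{growth}. The following are equivalent:
\begin{itemize}
\item[(i)] $\iota(u)<+\infty$;
\item[(ii)] $|x|^{2m}e^u$ is bounded;
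\item[(iii)] $u$ is radial.
\end{itemize}
\end{theorem}

\section{Asymptotic behavior of solutions with logarithmic Morse index}\label{s:asympt}

Let $d\theta$ be the uniform probability measure on $\SN$. We put
$$
\cP(z):=\prod_{j=0}^{m-1}\big[-\Delta_{\SN}-(z-2j)(z+n-2-2j)\big],\qquad A:=\cP(0).
$$
In the coordinates $x=e^t\theta$ we have $(-\Delta)^m=e^{-2mt}\cP(\partial_t)$. On spherical harmonics of degree $\ell$, the operator $\cP(z)$ acts as multiplication by
\begin{equation}\label{Pl}
P_\ell(z)=\prod_{j=0}^{m-1}(\ell+2j-z)(\ell+2j+d+z)=\prod_{j=0}^{m-1}\Big[\Big(\ell+2j+\frac d2\Big)^2-\Big(z+\frac d2\Big)^2\Big].
\end{equation}

For $V\in C(\SN)$ and $\xi\in\R$, let $\mu_1(\xi)\le\mu_2(\xi)\le\dots$ be the eigenvalues of the selfadjoint operator $\cP(-\frac d2+i\xi)-\lambda_SV$. By \eqref{Pl} and the min-max principle they are continuous, even, and strictly increasing in $|\xi|$, and they diverge as $k+|\xi|\to\infty$, where $k$ is their rank. Hence
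$$
\nu(V):=\frac1{2\pi}\int_\R\#\{k:\mu_k(\xi)<0\}\,d\xi
$$
is finite and depends continuously on $V$.

\begin{theorem}\label{t:cone}
Assume \eqref{dim} and let $u$ be a solution of \eqref{eq} satisfying \eqref{growth}. Then $\iota(u)<+\infty$ if and only if $|x|^{2m}e^u$ is bounded. In this case there exists a smooth solution $v$ of
\begin{equation}\label{sphere}
Av=\lambda_S(e^v-1)\qquad\text{on }\SN
\end{equation}
such that:
\begin{itemize}
\item[(i)] $u(Rx)+2m\log R\to U_S(x)+v(x/|x|)$ in $C^\infty_{\rm loc}(\R^n\setminus\{0\})$ as $R\to+\infty$;
\item[(ii)] $\ind(u;B_R)/\log R\to\nu(e^v)$ as $R\to+\infty$;
\item[(iii)] if $\iota(u)\le K$, then $v\le C(m,n,K)$.
\end{itemize}
\end{theorem}

\begin{problem}\label{prob}
{\rm We leave two questions open.
\begin{itemize}
\item[(i)] Does Theorem \ref{t:main} hold whenever $H<\lambda_S$? Assumption \eqref{dim} enters the proofs only through Lemma \ref{l:symbol}.
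\item[(ii)] For $n\ge 2m+2$, which nonzero solutions of \eqref{sphere} occur in Theorem \ref{t:cone}?
\end{itemize}}
\end{problem}

\section{The autonomous equation and a monotonicity formula}\label{s:mono}

From now on \eqref{dim} is in force. As was done for radial solutions in \cite{ff}, we put
$$
w(t,\theta):=u(e^t\theta)-U_S(e^t\theta),\qquad \dot w:=\partial_tw .
$$
Then \eqref{eq} becomes
\begin{equation}\label{cyl}
\cP(\partial_t)w=\lambda_S(e^w-1),
\end{equation}
and for $\varphi(e^t\theta)=e^{-dt/2}\psi(t,\theta)$ we have
\begin{equation}\label{Qcyl}
Q_u(\varphi)=|\SN|\iint\big[\psi\,\cP(\partial_t-\tfrac d2)\psi-\lambda_Se^w\psi^2\big]\,d\theta\,dt .
\end{equation}

\begin{lemma}\label{l:symbol}
\begin{itemize}
\item[(i)] We have $H<\lambda_S$.
\item[(ii)] There exists $c>0$ such that $-\Im P_\ell(i\xi)/\xi\ge c(1+\ell^2+\xi^2)^{m-1}$ for all $\ell$ and all $\xi\ne0$.
\item[(iii)] Counted with multiplicity, the zeros of $P_\ell-\lambda_S$ in the strip $-d\le\Re z\le0$ are $-\frac d2\pm i\omega$ if $\ell=0$, and $-1$, $1-d$ if $\ell=1$. There are none if $\ell\ge2$.
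\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $(2j+2)(d+2j)-(\frac d2+2j)^2=4j+d(8-d)/4$. Moreover $d\le8$, and $d<8$ if $m=1$.

(ii) Let $z=\sigma+i\xi$ with $-\frac d2<\sigma\le0$ and $\xi>0$. The function $g(a):=\arg(a+i\xi)$ decreases from $\pi/2$ to $0$ on $[0,\infty)$. By \eqref{Pl} we have $P_\ell(z)=|P_\ell(z)|e^{-i\Theta}$, where, with $a_j:=\ell+2j$,
$$
0<\Theta=\sum_{j=0}^{m-1}\big[g(a_j-\sigma)-g(a_j+d+\sigma)\big]\le\sum_{j=0}^{m-1}\big[g(a_j)-g(a_j+d)\big].
$$
If $d\le4$, we replace $d$ by $4$ in the last sum. It then telescopes and gives $\Theta<g(\ell)+g(\ell+2)<\pi$. If $m\le3$ and $d\le8$, we use $g(a)-g(a+d)\le\arcsin\frac d{2a+d}$, which follows by maximizing in $\xi$. It gives $\Theta\le\frac\pi2+\arcsin\frac23+\arcsin\frac12<\pi$. In both cases
\begin{equation}\label{Im}
\Im P_\ell(z)<0 .
\end{equation}
Now $-\Im P_\ell(i\xi)/\xi$ is a polynomial in $(\ell,\xi)$, even in $\xi$, with principal part $md(\ell^2+\xi^2)^{m-1}$. It is positive for $\xi\ne0$ by \eqref{Im}, and at $\xi=0$ it equals $-P_\ell'(0)>0$. This proves (ii).

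(iii) By \eqref{Im}, conjugation and the symmetry $z\mapsto-d-z$, at a zero in the strip the number $\zeta:=(z+\frac d2)^2$ is real and at most $d^2/4$. On that half line $P_\ell$ has negative derivative with respect to $\zeta$. So at most one value of $\zeta$ occurs, and it is simple. It remains to observe that $P_0(-\frac d2+i\omega)=P_1(-1)=\lambda_S$ and that $P_\ell(0)>\lambda_S$ for $\ell\ge2$.
\end{proof}

For functions $f$ on $\SN$ we introduce the functional and its gradient
$$
J(f):=\int_{\SN}\Big(\frac12fAf-\lambda_Se^f+\lambda_Sf\Big)d\theta,\qquad\cE(f):=Af-\lambda_S(e^f-1).
$$
Fix a smooth function $\kappa$ with $\kappa=0$ on $(-\infty,0]$, $\kappa=\pi/2$ on $[1,\infty)$ and $\kappa'>0$ in $(0,1)$. We put $\eta:=(\sin^2\kappa)'$ and
$$
E(a):=\int_\R\eta(t-a)J(w(t))\,dt,\qquad D(a,b):=\|\dot w\|^2_{H^{m-1}((a,b)\times\SN)} .
$$

\begin{lemma}\label{l:mono}
There exist $c_0,C_0>0$ such that, for $b\ge a+1$, every smooth solution of \eqref{cyl} on $[a,b+1]\times\SN$ satisfies
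$$
c_0D(a+1,b)\le E(b)-E(a)+C_0D(a,a+1)+C_0D(b,b+1).
$$
\end{lemma}

\begin{proof}
Let $\mathcal R(z):=(\cP(0)-\cP(z))/z$. The differential operator $\mathcal R=\mathcal R(\partial_t)$ has order $2m-1$, and \eqref{cyl} reads
\begin{equation}\label{R}
\cE(w)=\mathcal R\dot w .
\end{equation}
For $\chi(t):=\sin\kappa(t-a)\cos\kappa(t-b)$ we have $(\chi^2)'=\eta(t-a)-\eta(t-b)$. Hence
$$
E(b)-E(a)=\iint\chi^2\dot w\,\cE(w)=\iint\chi\dot w\,\mathcal R(\chi\dot w)+\iint\chi\dot w\,[\chi,\mathcal R]\dot w .
$$
The real part of the symbol of $\mathcal R$ is $-\Im P_\ell(i\xi)/\xi$. By Lemma \ref{l:symbol} (ii) and the Plancherel identity, the first integral on the right is at least $c_0\|\chi\dot w\|_{H^{m-1}}^2$. The commutator has order at most $2m-2$, and its coefficients are supported where $t\in[a,a+1]\cup[b,b+1]$. At most $m-1$ integrations by parts bound the second integral by $C_0D(a,a+1)+C_0D(b,b+1)$.
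\end{proof}

We will use twice the usual selection of blow-up points. Suppose that solutions $u_k$ satisfy $\sup_{B_{\rho/2}(z)}u_k\to+\infty$. Let $x_k$ maximize $(\rho-|x-z|)e^{u_k(x)/2m}$ on $\overline B_\rho(z)$ and put $\rho_k:=e^{-u_k(x_k)/2m}$. Then $\rho_k\to0$ and, for some $R_k\to+\infty$,
\begin{equation}\label{blow}
\tilde u_k(x):=u_k(x_k+\rho_kx)+2m\log\rho_k\le 2m\log2\quad\text{in }B_{R_k},\qquad\tilde u_k(0)=0 .
\end{equation}

\begin{lemma}\label{l:reg}
Let $u_k$ be smooth solutions of $(-\Delta)^mu_k=e^{u_k}$ in an open set $\Omega$. If they converge in $H^m_{\rm loc}(\Omega)$ to a smooth function $u_\infty$, then they converge in $C^\infty_{\rm loc}(\Omega)$.
\end{lemma}

\begin{proof}
By elliptic estimates it suffices to bound $u_k$ locally from above. If this fails, a subsequence satisfies \eqref{blow} with $x_k\to x_*\in\Omega$. Let $E_k$ and $D_k$ be the quantities associated with $\tilde u_k$. Fix a small $r>0$ and put $b_k:=\log(r/\rho_k)$. We have $u_k(x_k+\cdot)\to u_\infty(x_*+\cdot)$ in $H^m(B_{3r})$, and $u_\infty$ is smooth. Dropping the exponential term of $J$, we obtain
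\begin{equation}\label{top}
\limsup_{k\to\infty}\big[E_k(b_k)+C_0D_k(b_k,b_k+1)\big]\le2m\lambda_S\log r+C .
\end{equation}
Here and below the constants are independent of $r$ and $k$.

In $B_2$ we write $\tilde u_k=g_k+h_k$, where $g_k$ is the potential of $e^{\tilde u_k}\mathbf 1_{B_2}$ minus its value at the origin. Then $g_k$ is bounded in $C^{2m-1}(B_2)$, $\Delta^mh_k=0$ and $h_k(0)=0$. Put
$$
\Lambda_k:=3+\|h_k\|_{C^m(B_{1/2})},\qquad a_k:=-1-\log\Lambda_k .
$$
For $|x|\le1/\Lambda_k$ and $0\le j\le m$ we have $|x|^j|\nabla^j\tilde u_k|\le C$. Hence $E_k(a_k)\ge-C\log\Lambda_k$ and $D_k(a_k,a_k+1)\le C$.

The function $f_k:=x\cdot\nabla h_k$ is polyharmonic, it is bounded by $C$ for $|x|\le1/\Lambda_k$, and $h_k(x)=\int_0^1f_k(sx)\,ds/s$. Interior estimates give
$$
\Lambda_k^2\le C+C\|f_k\|_{C^m(B_{1/2})}^2\le C+C\|f_k\|^2_{L^2(B_1)}\le C+CD_k(a_k+1,0).
$$
By Lemma \ref{l:mono}, the bracket in \eqref{top} is then at least $c\Lambda_k^2-C\log\Lambda_k-C\ge-C'$. This is a contradiction if $r$ is small.
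\end{proof}

\section{Some estimates in terms of the Morse index}\label{s:est}

Let $G(x)=c_{m,n}|x|^{-d}$ be the fundamental solution of $(-\Delta)^m$. Its constant is given by
\begin{equation}\label{const}
c_{m,n}|\SN|\lambda_S=2m .
\end{equation}
We call a solution of \eqref{eq} \emph{normal} if $\int(1+|y|)^{-d-1}e^udy<\infty$ and
\begin{equation}\label{normal}
u(x)-u(x')=\int_{\R^n}\big[G(x-y)-G(x'-y)\big]e^{u(y)}dy\qquad\text{for all }x,x' .
\end{equation}
The last condition is equivalent to $\nabla u=\nabla G*e^u$. Normality is preserved by translations and scalings. For $j\in\mathbb Z$ we put
$$
M_j:=\int_j^{j+1}\!\!\int_{\SN}e^w\,d\theta\,dt .
$$
The integral of $e^u$ over $\{e^j<|x|<e^{j+1}\}$ is comparable to $e^{jd}M_j$.

\begin{lemma}\label{l:mass}
If $\ind(u;B_{2r}(x))\le N$, then $\int_{B_r(x)}e^u\le C(1+N)^{2m/n}r^d$.
\end{lemma}

\begin{proof}
We may take $x=0$ and $r=1$. Call a dyadic cube bad if $u$ is not stable in the concentric open cube three times as large. Cover $B_1$ by dyadic cubes of a fixed size whose triples lie in $B_2$, and keep subdividing the bad ones. The process ends because $u$ is bounded in $B_2$.

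Each generation splits into $3^n$ families with disjoint triples, so it contains at most $3^nN$ bad cubes. Thus there are at most $C\min\{1+N,2^{jn}\}$ final cubes of side $2^{-j}$. On each of them $\int e^u\le C2^{-jd}$, as one sees by testing stability with a cutoff function. Summing over $j$ gives $C(1+N)^{1-d/n}$.
\end{proof}

\begin{lemma}\label{l:normal}
Let $u$ solve \eqref{eq} and suppose that $M_j=o(j)$ as $j\to+\infty$.
\begin{itemize}
\item[(i)] If \eqref{growth} holds, then $u$ is normal.
\item[(ii)] If $u$ is normal, then $\liminf_{k\to\infty}\frac1k\sum_{j=1}^kM_j\ge1$ and $\ind(u;\R^n)=+\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $g(x):=\int[G(x-y)-G(y)]e^{u(y)}dy$. The mean over $x\in B_R$ of the modulus of the kernel is at most $C\min\{|y|^{-d},R|y|^{-d-1}\}$. Hence the mean of $|g|$ over $B_R$ is $O(\log^2R)$. The function $h:=u-g$ is polyharmonic. Since $u^+\le e^u$, the mean of $h^+$ is also $O(\log^2R)$.

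The mean of $|h|$ is $o(R^2)$. This follows from the mean value property if $m=1$, and from \eqref{growth} otherwise. By interior estimates $h$ is affine, and the bound on $h^+$ shows that it is constant.

(ii) By the Jensen inequality, for large $k$ there is $t\in[k,k+1]$ such that $\int w(t,\theta)\,d\theta\le\log M_k\le\log k$. We average \eqref{normal} over $|x'|=e^t$ with $x=0$, and use $G>0$ and \eqref{const}. This gives
$$
2mk-o(k)\le\int_{|y|<e^{k+2}}Ge^u+Ce^k\int_{|y|>e^{k+2}}\frac{e^u}{|y|^{d+1}}=2m\sum_{j=1}^kM_j+o(k).
$$
Now fix $T$. In \eqref{Qcyl} take $\psi=\psi(t)$ equal to $1$ on $[T+1,k+1]$, with fixed transitions to $0$ on the two adjacent unit intervals. Then $Q_u(\varphi)\le|\SN|(H-\lambda_S+o(1))k<0$ for large $k$. So $u$ is unstable outside every ball, and its index is infinite.
\end{proof}

\begin{lemma}\label{l:sup}
Let $u$ be normal. If $\ind(u;B_2)\le N$ and $\int_{|y|>1}|y|^{-d-1}e^udy\le N$, then $u(0)\le C(m,n,N)$.
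\end{lemma}

\begin{proof}
Otherwise there are such solutions with $u_k(0)\to+\infty$, and we obtain \eqref{blow} with $|x_k|\le1/4$. Lemma \ref{l:mass} gives $\int_{B_1}e^{u_k}\le C$, and also $\int_{B_r}e^{\tilde u_k}\le Cr^d$ for $r\le1/(2\rho_k)$. Hence, for every $L>0$,
$$
\int_{|y|>L}\frac{e^{\tilde u_k}}{|y|^{d+1}}\,dy\le\frac CL+\rho_k\int_{|y-x_k|>1/2}\frac{e^{u_k}}{|y-x_k|^{d+1}}\,dy\le\frac CL+C\rho_k .
$$
Therefore $\nabla\tilde u_k=\nabla G*e^{\tilde u_k}$ is locally bounded, and a subsequence converges locally uniformly to a normal solution. The limit has index at most $N$ in $\R^n$, and its numbers $M_j$ are bounded. This contradicts Lemma \ref{l:normal} (ii).
\end{proof}

\begin{lemma}\label{l:good}
Let $u$ solve \eqref{eq}, with \eqref{growth} and $\iota(u)\le K$. Then $u$ is normal. Moreover there are integers $t_k\to+\infty$ such that $w(t_k+\cdot)$ converges in $C^\infty_{\rm loc}(\R\times\SN)$ and $w(t_k,\cdot)\le C(m,n,K)$.
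\end{lemma}

\begin{proof}
In this proof the constants depend only on $m,n,K$, and $k$ is large. Put
$$
N_j:=1+\ind(u;\{e^{j-1}<|x|<e^{j+2}\}),\qquad N_j^*:=\sum_{i\in\mathbb Z}e^{-|i-j|}N_i .
$$
By superadditivity $\sum_{j=1}^kN_j\le Ck$. Since $N_i$ is bounded for $i\le0$, it follows that $\sum_{j=1}^kN_j^*\le Ck$. Lemma \ref{l:mass} and a covering give $M_j\le CN_j^{2m/n}$ for all $j$. In particular $M_j=o(j)$, and Lemma \ref{l:normal} applies. If $\mathcal J_k:=\{1\le j\le k:M_j\ge1/2\}$, the H\"older inequality yields
$$
\frac k4\le\sum_{j\in\mathcal J_k}M_j\le Ck^{2m/n}(\#\mathcal J_k)^{d/n}.
$$
Thus $\#\mathcal J_k\ge ck$. By the Chebyshev inequality there are integers $t_k\to+\infty$ with $M_{t_k}\ge1/2$ and $N^*_{t_k}\le C$. Consequently $N^*_{t_k+i}\le Ce^{|i|}$ for all $i\in\mathbb Z$.

If $e^j\le|x|\le e^{j+1}$ and $r=|x|/4$, then $\ind(u;B_{2r}(x))\le N_j^*$ and
$$
r\int_{|y-x|>r}|y-x|^{-d-1}e^{u(y)}dy\le C\sum_ie^{-|i-j|}M_i\le CN_j^* .
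$$
After scaling, Lemma \ref{l:sup} shows that $w(t_k+\cdot)$ is locally bounded from above. The last display and $\nabla u=\nabla G*e^u$ then bound its gradient locally. Since $M_{t_k}\ge1/2$, it is also locally bounded from below. Elliptic estimates provide a convergent subsequence.
\end{proof}

\section{Proof of Theorem \ref{t:cone}}\label{s:proof1}

\begin{lemma}\label{l:conv}
Under the assumptions of Lemma \ref{l:good}, there is a solution $v$ of \eqref{sphere} such that $w(s+\cdot)\to v$ in $C^\infty_{\rm loc}(\R\times\SN)$ as $s\to+\infty$.
\end{lemma}

\begin{proof}
Lemma \ref{l:mono} with $b=t_k$ shows that $I(a):=D(a,+\infty)$ is finite. So the limit $v$ of $w(t_k+\cdot)$ does not depend on $t$ and solves \eqref{sphere}. Letting $k\to\infty$ in the same lemma, we obtain
\begin{equation}\label{tail}
c_0I(a+1)\le J(v)-E(a)+C_0D(a,a+1)\qquad\text{for all }a .
\end{equation}

{\bf Step 1.} We claim that if $s_k\to+\infty$ and $w(s_k)\to v$ in $L^2(\SN)$, then $w_k:=w(s_k+\cdot)\to v$ in $C^\infty_{\rm loc}$.

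Indeed, $\dot w_k\to0$ in $H^{m-1}_{\rm loc}$, so $w_k\to v$ in $L^2_{\rm loc}$. By \eqref{cyl} and \eqref{sphere}, $e^{w_k}\to e^v$ in distributions. For each $a$, \eqref{tail} gives $\limsup_k E(s_k+a)\le J(v)$, and therefore
$$
\limsup_{k\to\infty}\iint\eta(t-a)\,w_kAw_k\le\int_{\SN}vAv .
$$
Since $A\ge0$, it follows that $\iint\eta(t-a)(w_k-v)A(w_k-v)\to0$. We have $1+P_\ell(0)\ge c(1+\ell)^{2m}$, so the purely angular derivatives of order at most $m$ converge in $L^2_{\rm loc}$. The remaining ones are controlled by $\dot w_k$. Thus $w_k\to v$ in $H^m_{\rm loc}$, and the claim follows from Lemma \ref{l:reg}.

{\bf Step 2.} By Step 1 there is $\sigma>0$ with the following property. If $a$ is large and $\|w(a)-v\|_{L^2}\le\sigma$, then for $t\in[a-1,a+2]$ we have $|w(t)-v|\le1$, and Proposition \ref{p:LS} applies to $w(t)$.

For such $a$, put $\delta^2:=I(a-1)-I(a+2)\le1$. The function $\dot w$ solves $\cP(\partial_t)\dot w=\lambda_Se^w\dot w$, so its $C^{2m-1}$ norm on $[a,a+1]\times\SN$ is at most $C\delta$. By \eqref{R} and Proposition \ref{p:LS} we get $|J(v)-E(a)|\le C\delta^{1/(1-\vartheta)}$. Then \eqref{tail} gives $I(a-1)^{1-\vartheta}\le C\delta$. By concavity,
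$$
\|w(a+1)-w(a)\|_{L^2}\le\delta\le C\big[I(a-1)^\vartheta-I(a+2)^\vartheta\big].
$$
We start from $a=t_k$ with $k$ large and sum these inequalities. By induction, for all integers $a\ge t_k$,
$$
\|w(a)-v\|_{L^2}\le\|w(t_k)-v\|_{L^2}+3C\,I(t_k-1)^\vartheta\le\sigma .
$$
The middle term tends to zero as $k\to\infty$, and we conclude by Step 1.
\end{proof}

\begin{lemma}\label{l:count}
Let $u$ solve \eqref{eq} and let $V\in C(\SN)$ be positive. If $e^{w(t)}\le V+o(1)$ uniformly as $t\to+\infty$, then $\iota(u)\le\nu(V)$. If $e^{w(t)}\to V$ uniformly, then $\ind(u;B_R)/\log R\to\nu(V)$.
\end{lemma}

\begin{proof}
Let $q_V$ be the form \eqref{Qcyl} with $V$ in place of $e^w$. By Fourier series, its index on functions of period $T$ in $t$ is
\begin{equation}\label{per}
\#\{(k,j):\ k\ge1,\ j\in\mathbb Z,\ \mu_k(2\pi j/T)<0\}=\nu(V)T+O(1).
\end{equation}

Fix $\eps>0$ and $T_0$ such that $e^w\le(1+\eps)V$ for $t\ge T_0$. Let $\chi$ be a cutoff which vanishes near $\{|x|\le e^{T_0}\}$ and equals $1$ outside a ball $B$. Since $n>2m$, restriction to $B$ is compact from $C_c^\infty(\R^n)$, normed by $\|\nabla^m\varphi\|_2$, into $H^{m-1}(B)$. Hence, for any $\eps'>0$, we have $\|\varphi\|_{H^{m-1}(B)}\le\eps'\|\nabla^m\varphi\|_2$ on a subspace of finite codimension. On this subspace
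$$
\|\nabla^m(\chi\varphi)\|_2\le(1+C\eps')\|\nabla^m\varphi\|_2,\qquad\int e^u\varphi^2\le\int e^u(\chi\varphi)^2+C\eps'^2\|\nabla^m\varphi\|_2^2 .
$$
For small $\eps'$, the inequality $Q_u(\varphi)<0$ therefore implies that $q_{(1+2\eps)V}$ is negative at the function corresponding to $\chi\varphi$. If $\varphi\in C_c^\infty(B_R)$, that function extends periodically with period $\log R-T_0$. By \eqref{per}, $\iota(u)\le\nu((1+2\eps)V)$, and we let $\eps\to0$.

For the lower bound, suppose that $e^w\ge(1-\eps)V$ for $t\ge T_0$. Restrict $q_{(1-\eps)V}$ to $T$-periodic functions involving only spherical harmonics of degree at most $L$. As in \eqref{per}, its index is $\nu_LT+O(1)$, and $\nu_L\to\nu((1-\eps)V)$ as $L\to\infty$ by the min-max principle. Now require that the $t$-derivatives of order less than $m$ vanish at $T_0$. The number of these conditions does not depend on $T$. The resulting functions belong to $H^m_0((T_0,T_0+T)\times\SN)$. Hence $\ind(u;B_R)\ge\nu_L\log R-O(1)$. We let $L\to\infty$ and then $\eps\to0$.
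\end{proof}

{\it End of the proof of Theorem \ref{t:cone}.} If $|x|^{2m}e^u$ is bounded, Lemma \ref{l:count} with a constant $V$ gives $\iota(u)<+\infty$. Conversely, if $\iota(u)<+\infty$, Lemma \ref{l:conv} gives (i), and in particular $|x|^{2m}e^u$ is bounded. Statement (ii) follows from Lemma \ref{l:count} and statement (iii) from Lemma \ref{l:good}. \qed

\section{Proof of Theorems \ref{t:main}--\ref{t:odd}}\label{s:proof2}

In the next three lemmas $u$ is a solution of \eqref{eq} with \eqref{growth} and $\iota(u)<+\infty$, and $v$ is given by Theorem \ref{t:cone}. Recall that $u$ is normal.

\begin{lemma}\label{l:force}
If $n=2m+1$, then $v\equiv0$.
\end{lemma}

\begin{proof}
Here $\lambda_S=(2m)!$ and $P_\ell(0)=\ell(\ell+1)\cdots(\ell+2m-1)$. So $A$ is the conformally covariant operator of order $2m$ on $\mathbb S^{2m}$, and $\phi=v/2m$ solves $A\phi+(2m-1)!=(2m-1)!\,e^{2m\phi}$. Chang and Yang \cite{cy} proved that, for every smooth solution of this equation, $e^{2m\phi}$ is the Jacobian of a conformal transformation of the sphere. Thus
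$$
e^{v(\theta)}=(1-|a|^2)^m(1-a\cdot\theta)^{-2m}\qquad\text{for some }|a|<1 .
$$

Since $\nabla u=\nabla G*e^u$ and $\nabla G$ is odd,
$$
\int_{\partial B_R}e^u\frac x{|x|}\,dS=\int_{B_R}e^u\nabla u\,dx=\int_{B_R}\int_{\R^n\setminus B_R}\nabla G(x-y)e^{u(x)}e^{u(y)}dy\,dx .
$$
We rescale and let $R\to+\infty$. Dominated convergence applies because $e^u\le C|x|^{-2m}$. With $d\sigma:=e^vd\theta$ and \eqref{const} we obtain
$$
\int\theta\,d\sigma=2m\iint\int_0^1\!\!\int_1^\infty\frac{s\theta'-r\theta}{|s\theta'-r\theta|^3}\,ds\,dr\,d\sigma(\theta)\,d\sigma(\theta').
$$
The denominator is symmetric in $\theta,\theta'$, so the numerator may be replaced by $(s-r)\theta$. Hence
\begin{equation}\label{balance}
\int\theta f(\theta)\,d\sigma(\theta)=0,\qquad f(\theta):=2m\int\Psi(\theta\cdot\theta')\,d\sigma(\theta')-1,
\end{equation}
where
$$
\Psi(\tau):=\int_0^1\!\!\int_1^\infty\frac{s-r}{(r^2+s^2-2rs\tau)^{3/2}}\,ds\,dr .
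$$
The function $\Psi$ is strictly increasing and $\Psi(-1)=\int_0^1(1+r)^{-2}dr=\frac12$. Since $\sigma$ is a probability measure, $f>0$.

Suppose that $a\ne0$, and let $\theta^*$ be the reflection of $\theta$ in $a^\perp$. If $a\cdot\theta>0$, then $v(\theta)>v(\theta^*)$ and
$$
f(\theta)-f(\theta^*)=2m\int_{a\cdot\zeta>0}\big[\Psi(\theta\cdot\zeta)-\Psi(\theta^*\cdot\zeta)\big]\big[e^{v(\zeta)}-e^{v(\zeta^*)}\big]d\zeta\ge0 .
$$
Therefore $\int(a\cdot\theta)f\,d\sigma>0$, which contradicts \eqref{balance}.
\end{proof}

\begin{lemma}\label{l:decay}
If $v\equiv0$, then after a translation we have, as $r=|x|\to+\infty$,
\begin{equation}\label{grad}
r\,\partial_ru\to-2m,\qquad\Big|\nabla u-\frac xr\,\partial_ru\Big|=o(r^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
Let $|\phi|_t$ denote the maximum on $\{t\}\times\SN$ of the derivatives of $\phi$ of order at most $2m-1$. Put
$$
\bar w:=\int w\,d\theta,\qquad\tilde w:=w-\bar w,\qquad b:=\int\theta\,w\,d\theta ,
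$$
and let $\hat w$ be the projection of $w$ on the spherical harmonics of degree at least $2$. Then $\tilde w=n\,b\cdot\theta+\hat w$ and $|w|_t\to0$. That projection annihilates $e^{\bar w}-1-\bar w$, so \eqref{cyl} gives
\begin{equation}\label{modes}
(P_0(\partial_t)-\lambda_S)\bar w=O(|w|_t^2),\qquad(\cP(\partial_t)-\lambda_S)\hat w=O(|w|_t|\tilde w|_t).
\end{equation}

For $b$ we use conservation of momentum to remove the root $1-d$. For every smooth $U$ one has $\partial_iU\,(-\Delta)^mU=\operatorname{div}X_i(U)$. Here $X_i(U)$ is a combination, with constant coefficients, of products $\partial^\alpha U\partial^\beta U$ with $|\alpha|,|\beta|\ge1$ and $|\alpha|+|\beta|=2m$. For an arbitrary smooth $\phi$ on the cylinder and $U=U_S+\phi$, put
$$
F_i[\phi](t):=e^{2mt}\int_{\SN}\big(X_i(U)\cdot\theta-e^U\theta_i\big)(e^t\theta)\,d\theta .
$$
This is the integral of a smooth function of $\theta$ and of the derivatives of $\phi$ of order at most $2m-1$, with no explicit dependence on $t$. The divergence theorem on annuli gives
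$$
(\partial_t+d-1)F_i[\phi]=\int_{\SN}\big[\cP(\partial_t)\phi-\lambda_S(e^\phi-1)\big]\,e^t\partial_iU\,d\theta .
$$
Since $e^t\partial_iU_S=-2m\theta_i$, the linearization of $F_i$ at $\phi=0$ is
$$
\phi\mapsto-2m\,q(\partial_t)\int\theta_i\,\phi\,d\theta,\qquad q(z):=\frac{P_1(z)-\lambda_S}{z+d-1}.
$$
Now $F_i[w]=0$, because $u$ solves \eqref{eq} in the whole ball, and $F_i[\bar w]=0$ by parity. Subtracting these identities, we find
\begin{equation}\label{dipole}
q(\partial_t)b=O(|w|_t|\tilde w|_t).
\end{equation}
By Lemma \ref{l:symbol} (iii), $q$ is a polynomial whose only zero in $-1\le\Re z\le0$ is the simple zero $-1$.

We apply Proposition \ref{p:linear} to the three equations \eqref{modes}--\eqref{dipole} with $\gamma=1/4$. For large $T$ and $t\ge T$ it gives
$$
|w|_t\le C_Te^{-\gamma t}+\tfrac12S(t),\qquad S(t):=\sup_{s\ge T}e^{-\gamma(t-s)^+}|w|_s<\infty .
$$
Since $e^{-\gamma(t-s)^+}S(s)\le S(t)$, the same bound holds with $S(t)$ on the left. Hence $|w|_t=O(e^{-t/4})$. The same argument, applied to $b$ and $\hat w$ alone with $\gamma=7/8$, gives $|\tilde w|_t=O(e^{-7t/8})$.

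The right hand sides of the equations for $b$ and $\hat w$ are now $O(e^{-9t/8})$. Proposition \ref{p:linear} with $\gamma$ slightly larger than $1$ gives $|\hat w|_t=o(e^{-t})$. Variation of constants in \eqref{dipole} gives $|nb-\beta e^{-t}|_t=o(e^{-t})$ for some $\beta\in\R^n$. If $\bar u$ is the spherical mean of $u$, we have proved that
$$
\nabla u(x)=\bar u'(r)\frac xr+\nabla\frac{\beta\cdot x}{r^2}+o(r^{-2}),\qquad r\bar u'(r)\to-2m .
$$
Up to $o(r^{-2})$, the component of $\nabla u(x+x_0)$ orthogonal to $x$ is that of $(\beta-2mx_0)/r^2$. We choose $x_0=\beta/2m$.
\end{proof}

\begin{lemma}\label{l:planes}
If $v\equiv0$, then $u$ is radial.
\end{lemma}

\begin{proof}
We may assume \eqref{grad}. For $\tau\ge0$ let $\Sigma_\tau:=\{x_1>\tau\}$, and let $x^\tau$ be the reflection of $x$ in $\partial\Sigma_\tau$. We claim that for every $\tau_0>0$ there is $R$ such that
\begin{equation}\label{far}
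u(x^\tau)>u(x)\qquad\text{if }\tau\ge\tau_0,\ x\in\Sigma_\tau,\ |x|\ge R .
\end{equation}
Put $y:=x^\tau$ and fix $R_0$ such that $r\partial_ru\le-1$ for $r\ge R_0$. If $|y|\le R_0$, the claim follows from $u(x)\to-\infty$. Otherwise let $y':=|x|y/|y|$. Since $|x|^2-|y|^2=2\tau|x-y|$,
$$
u(y)-u(y')\ge\log\frac{|x|}{|y|}\ge\frac{|x|-|y|}{|x|}\ge\frac{\tau_0|x-y|}{|x|^2}.
$$
On the other hand $|x-y'|\le2|x-y|$. Integrating \eqref{grad} along a great circle gives $|u(y')-u(x)|\le o(1)|x-y|/|x|^2$ as $|x|\to+\infty$. This proves \eqref{far}.

Let $\tau_*\ge0$ be the least number such that $u(x^\tau)\ge u(x)$ in $\Sigma_\tau$ for all $\tau\ge\tau_*$. It exists by \eqref{far}. By \eqref{normal},
$$
u(x^\tau)-u(x)=\int_{\Sigma_\tau}\big[G(x-y)-G(x^\tau-y)\big]\big[e^{u(y^\tau)}-e^{u(y)}\big]dy ,
$$
and for $x\in\partial\Sigma_\tau$,
$$
-\partial_1u(x)=\int_{\Sigma_\tau}\partial_1G(x-y)\big[e^{u(y^\tau)}-e^{u(y)}\big]dy .
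$$
Both kernels are positive, the first one for $x\in\Sigma_\tau$. Suppose that $\tau_*>0$. Then \eqref{far} and these identities give $u(x^{\tau_*})>u(x)$ in $\Sigma_{\tau_*}$ and $\partial_1u<0$ on $\partial\Sigma_{\tau_*}$. By compactness, the inequality persists in any fixed ball for $\tau$ near $\tau_*$. Together with \eqref{far}, this contradicts the choice of $\tau_*$. So $\tau_*=0$. As the direction $x_1$ is arbitrary, $u$ is radial.
\end{proof}

The last lemma concerns radial solutions. For $m$ even the upper bound was obtained in \cite{ff} by a different argument.

\begin{lemma}\label{l:radial}
Radial solutions of \eqref{eq} satisfying \eqref{growth} exist, and for each of them $|x|^{2m}e^u$ is bounded.
\end{lemma}

\begin{proof}
Let $u=u(r)$ be such a solution and put $u_j:=(-\Delta)^ju$. Then
$$
-u_j'(r)=r^{1-n}\int_0^rs^{n-1}u_{j+1}(s)\,ds .
$$
Since $u_m>0$, each $u_j$ with $j<m$ is eventually monotone. For $1\le j\le m-1$ its limit is zero, because otherwise repeated integration would give $|u|\ge cr^2$ for large $r$. By downward induction $u_{m-1},\dots,u_1$ are positive and decreasing. Then $u$ and $u_m=e^u$ are decreasing too. It follows that $u_j\ge r^2u_{j+1}/(n(n-2))$ for $1\le j\le m-1$, and that $-u'\ge ru_1/n$. Hence $-u'\ge cr^{2m-1}e^u$, and
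\begin{equation}\label{radbound}
e^{-u(r)}\ge e^{-u(0)}+c'r^{2m}.
\end{equation}

For existence, consider the convex set of continuous, radially nonincreasing functions $f$ on $\overline B_R$ with $f(0)=0$. The map
$$
f\mapsto\int_{B_R}\big[G(\cdot-y)-G(y)\big]e^{f(y)}dy
$$
sends it continuously into a compact subset of itself, since radial superharmonic functions are nonincreasing. By the Schauder theorem there is a fixed point. The argument above, with $u_m=e^u\mathbf 1_{B_R}$, shows that it satisfies \eqref{radbound} for $r<R$. As $R\to+\infty$, a subsequence converges to a radial normal solution with $|\nabla u|\le C\log r/r$ for large $r$. This solution satisfies \eqref{growth}.
\end{proof}

{\it Proof of Theorem \ref{t:odd}.} Statements (i) and (ii) are equivalent by Theorem \ref{t:cone}. They imply (iii) by Lemmas \ref{l:force} and \ref{l:planes}. Finally, (iii) implies (ii) by Lemma \ref{l:radial}. \qed

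\medskip

{\it Proof of Theorem \ref{t:main}.} For $V\equiv1$ the eigenvalues $\mu_k(\xi)$ are the numbers $P_\ell(-\frac d2+i\xi)-\lambda_S$. For $\ell\ge1$ they are at least $P_1(-1)-\lambda_S=0$. For $\ell=0$ the eigenvalue is negative exactly when $|\xi|<\omega$. Hence $\nu(1)=\omega/\pi$.

Now let $v\not\equiv0$ solve \eqref{sphere}. Integrating the equation gives $\int e^vd\theta=1$. The operator $\cP(-\frac d2+i\omega)-\lambda_Se^v$ maps the constant $1$ to $\lambda_S(1-e^v)$. So the constant has Rayleigh quotient zero, but it does not lie in the kernel. Therefore $\mu_1(\omega)<0$, and
\begin{equation}\label{strict}
\nu(e^v)>\omega/\pi .
\end{equation}

(i) If $u$ is radial, we may put its center at the origin. By Lemma \ref{l:radial}, Theorem \ref{t:cone} applies. The limit $v$ is constant, hence zero, and Theorem \ref{t:cone} (ii) gives the claim.

(ii) For $d=1$ the claim follows from Theorem \ref{t:odd}, so let $d\ge2$. If the claim fails, there are nonradial solutions $u_k$ satisfying \eqref{growth} with $\iota(u_k)\le\omega/\pi+1/k$. Their limits $v_k$ are nonzero by Lemma \ref{l:planes}, and they are uniformly bounded from above by Theorem \ref{t:cone} (iii). Thus $Av_k$ is bounded. The kernel of $A$ consists of the constants, and each $v_k$ vanishes somewhere because $\int e^{v_k}d\theta=1$. By elliptic estimates, a subsequence converges smoothly to a solution $v$ of \eqref{sphere}.

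Since $\nu$ is continuous, $\nu(e^v)\le\omega/\pi$, and $v\equiv0$ by \eqref{strict}. For $d\ge2$ the operator $A-\lambda_S$ is invertible by Lemma \ref{l:symbol} (iii), so zero is an isolated solution of \eqref{sphere}. Hence $v_k\equiv0$ for some $k$, a contradiction. \qed

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{proposition}{0}

We record two standard facts in the form used above. The first is the \L ojasiewicz--Simon inequality, and its proof is that of \cite{simon}.

\begin{proposition}\label{p:LS}
Let $v$ be a smooth solution of \eqref{sphere}. There exist $\vartheta\in(0,\frac12]$ and $C>0$ such that
$$
|J(f)-J(v)|^{1-\vartheta}\le C\|\cE(f)\|_{L^2}
$$
for all $f$ in a neighborhood of $v$ in $C^{2m,1/2}(\SN)$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the orthogonal projection on the finite dimensional kernel $Z$ of $A-\lambda_Se^v$. The map $\mathcal N(f):=\cE(f)+\Pi(f-v)$ is analytic from $C^{2m,1/2}$ to $C^{0,1/2}$, and its derivative at $v$ is invertible. Let $\Phi$ be its analytic local inverse. The derivative is also invertible from $H^{2m}$ to $L^2$. So $\|f_1-f_2\|_{H^{2m}}\le C\|\mathcal N(f_1)-\mathcal N(f_2)\|_{L^2}$ for $f_1,f_2$ near $v$.

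For $g:=\Pi(f-v)$ this gives $\|f-\Phi(g)\|_{H^{2m}}\le C\|\cE(f)\|_{L^2}$. Hence $\|\cE\|_{L^2}\le C\|\cE(f)\|_{L^2}$ on the segment from $f$ to $\Phi(g)$. It follows that $|J(f)-J(\Phi(g))|\le C\|\cE(f)\|_{L^2}^2$, and that the gradient of $J\circ\Phi|_Z$ at $g$ is bounded by $C\|\cE(f)\|_{L^2}$. We conclude by the \L ojasiewicz gradient inequality for the analytic function $J\circ\Phi|_Z$.
\end{proof}

\begin{proposition}\label{p:linear}
Let $L$ be either an ordinary differential operator with constant coefficients of order at least $2m-1$, or the operator $\cP(\partial_t)-\lambda_S$ acting on the spherical harmonics of degree at least $2$. Let $\gamma>0$ and assume that the symbol of $L$ has no zeros in $-\gamma\le\Re z\le0$. If $\phi$ is smooth and $|\phi|_t$ is bounded for $t\ge0$, then for $t\ge T\ge1$
$$
|\phi|_t\le C_Te^{-\gamma t}+C\sup_{s\ge T}e^{-\gamma(t-s)^+}\|L\phi(s)\|_{L^\infty}.
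$$
Here $C$ depends only on $L$ and $\gamma$, while $C_T$ depends also on $\phi$ and $T$.
\end{proposition}

\begin{proof}
For some $\eps>0$, the symbol is bounded away from zero in $-\gamma-\eps\le\Re z\le\eps$. The Fourier--Laplace transform thus provides an inverse of $L$ which is bounded in $L^2(e^{2\beta t}dt\,d\theta)$ for all $\beta\in[-\eps,\gamma+\eps]$. By interior $L^p$ estimates, a source bounded by $1$ and supported in $s\le t\le s+1$ produces a solution $\psi$ with
$$
|\psi|_t\le Ce^{-\gamma(t-s)^+-\eps|t-s|}.
$$
Multiply $\phi$ by a cutoff which passes from $0$ to $1$ in $[T-1,T]$. Split the resulting source into unit pieces and sum the corresponding solutions. The sum satisfies the stated bound. It coincides with the truncated $\phi$, because $L$ has no nonzero bounded solutions defined for all $t\in\R$.
\end{proof}

\end{document}
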